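\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[The sharp decay rate of spectral gaps]{The sharp decay rate of the spectral gaps of quasi-periodic Schr\"odinger operators with Liouville frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the gaps of a one-frequency Schr\"odinger operator that is subcritical in the strip $|\Im z|<h$ decay exponentially at every rate below $2\pi h-2\beta(\alpha)$. This is optimal: for the almost Mathieu operator the exact rate is $\max\{|\ln|\lambda||-2\beta(\alpha),0\}$, for all $\lambda\ne0$ and all irrational $\alpha$. It follows from our estimates that the spectrum is homogeneous whenever $2\pi h>2\beta(\alpha)$.
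\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the operators
\begin{equation}\label{op}
(H_{\lambda f,\alpha,\theta}\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda f(\theta+n\alpha)\psi_n
\end{equation}
on $\ell^2(\Z)$, with $f$ real analytic on $\T=\R/\Z$, $\lambda$ real and $\alpha$ irrational. The choice $f(x)=2\cos2\pi x$ gives the almost Mathieu operator (AMO). We write $\Sigma$ for the spectrum, which is the same for all $\theta$, and $\rho:\R\to[0,\frac12]$ for the fibered rotation number. For $m\in\Z\setminus\{0\}$ put
\[
[E_m^-,E_m^+]=\{E:2\rho(E)\equiv m\alpha \bmod \Z\},\qquad G_m=(E_m^-,E_m^+).
\]
By the gap labelling theorem \cite{JM}, the nonempty $G_m$ are the bounded components of $\R\setminus\Sigma$. The two unbounded components have label $0$. We study how the lengths $|G_m|$ depend on
\[
\beta=\beta(\alpha)=\limsup_{k\to\infty}\frac{-\ln\|k\alpha\|_\T}{k},\qquad \|x\|_\T=\dist(x,\Z).
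\]

Lower bounds on gaps are best understood for the AMO. Its spectrum is a Cantor set \cite{Ten}, and all its gaps are open if $|\lambda|\ne0,1$ \cite{AYZ}. For such $\lambda$ and Diophantine $\alpha$, Ge, You and Zhou \cite{GYZ} proved that $|m|^{-1}\ln|G_m|\to-|\ln|\lambda||$.

Upper bounds for small potentials and Diophantine frequencies are due to Moser and P\"oschel \cite{MP}, Hadj Amor \cite{Amor}, and Damanik and Goldstein \cite{DG}. Leguil, You, Zhao and Zhou \cite{LYZZ} obtained the sharp Diophantine upper bound for small potentials and for the noncritical AMO. They also proved exponential decay, at an unspecified rate, in the subcritical regime when $\beta=0$. For $\beta>0$, Liu and Shi \cite{LS} proved that $|G_m|\le e^{-h|m|/C}$ for large $|m|$, provided that $f$ is analytic in $|\Im z|<h$, $\beta\le h/C^2$ and $\lambda$ is small. Here $C$ is a large absolute constant. See \cite{SY} for a parallel result on the extended Harper model.

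We determine the optimal rate and the optimal arithmetic condition, and we remove the smallness assumption. Let $L(E,y)$ be the Lyapunov exponent at the complexified phase $\theta+iy$ (see section 2.1). Call $E\in\Sigma$ \emph{$h$-subcritical} if $f$ is analytic in $|\Im z|<h$ and $L(E,y)=0$ for all $|y|<h$.

\begin{thm}\label{main}
Let $\K\subset\Sigma$ be a compact set of $h$-subcritical energies, and let $0<\gamma<2\pi h-2\beta(\alpha)$. Then there is $m_\star$ such that
\[
E_m^+-E_m^-\le e^{-\gamma|m|}
\]
whenever $|m|\ge m_\star$ and at least one of $E_m^\pm$ lies in $\K$.
\end{thm}

In the setting of \cite{LS} this takes an explicit form. We use the convention $\ln0=-\infty$.

\begin{thm}\label{small}
Suppose that $f$ is analytic and $|f|\le F$ in $|\Im z|<h$. Then for every $\lambda$ and every irrational $\alpha$,
\[
\limsup_{|m|\to\infty}\frac{\ln|G_m|}{|m|}\le-\Big(2\pi h-2\beta(\alpha)-\sqrt{2|\lambda|F}\Big).
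\]
\end{thm}

For the AMO we also prove the matching lower bound.

\begin{thm}\label{amo}
For the AMO with any $\lambda\neq0$ and any irrational $\alpha$,
\[
\limsup_{|m|\to\infty}\frac{\ln|G_m|}{|m|}=-\max\big\{|\ln|\lambda||-2\beta(\alpha),\,0\big\}.
\]
In particular, the gaps decay exponentially if and only if $|\ln|\lambda||>2\beta(\alpha)$.
\end{thm}

\begin{rem}
(1) For $0<|\lambda|<1$ the spectrum of the AMO is $h$-subcritical with $2\pi h=-\ln|\lambda|$. So there is no pair $(h,\alpha)$ for which the rate $2\pi h-2\beta$ in Theorem \ref{main} can be increased.

(2) Liu and Shi \cite[Remark 1.4]{LS} expected $C|\lambda|^{|m|}$ to be the optimal bound for the weakly coupled AMO. Theorem \ref{amo} shows that this bound fails whenever $\beta>0$.

(3) If $f$ is a trigonometric polynomial of degree $k$ and $a=2|\lambda|\max_\T|f|<1$, then Theorem \ref{small} with $e^{2\pi kh}=1/a$ gives the rate $\frac1k\ln\frac1a-1-2\beta$.
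\end{rem}

The estimates behind Theorem \ref{main} have the following application.

\begin{thm}\label{hom}
Suppose that every $E\in\Sigma$ is $h$-subcritical and $2\pi h>2\beta(\alpha)$. Then for every $\epsilon>0$ there is $\sigma_\star>0$ such that
\[
|(E-\sigma,E+\sigma)\cap\Sigma|\ge(1-\epsilon)\sigma\qquad(E\in\Sigma,\ 0<\sigma<\sigma_\star).
\]
Moreover, $\rho$ is H\"older continuous with every exponent less than $\frac12$. Both conclusions hold for the AMO if $|\ln|\lambda||>2\beta(\alpha)$.
\end{thm}

\begin{rem}
For the AMO, homogeneity was known for $|\ln|\lambda||>C\beta$ \cite{LYZZ,LS}, and H\"older continuity for $|\ln|\lambda||>4\beta$ \cite{HS}. Avila, Last, Shamis and Zhou \cite{ALSZ} showed that both fail for $|\ln|\lambda||<\frac23\beta$. We do not settle these two properties in the range $\frac23\beta\le|\ln|\lambda||\le2\beta$.
\end{rem}

The threshold $2\beta$ also governs localization for the AMO at completely resonant phases, by two theorems of Liu \cite{Liu1,Liu2}. Those phases are dual to the gap edges, so the agreement is natural. Our proofs, however, use neither localization nor reducibility.

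For the upper bound we work in the middle of a gap, with the projection $P$ onto the unstable direction along the stable one. The label is a winding number, and this forces $\|P\|$ to reach $e^{2\pi|m|y}$ at height $y$. On the other hand, on every horizontal line $\|P\|$ is at most about $1/|G_m|$ along a set with spacing about $1/q$, where $q$ is a continued fraction denominator of $\alpha$. Harmonic measure decays like $e^{-\pi qy}$ through such a set. This is half the decay rate of the $q$-th Fourier mode, and it is the reason for the loss $2\beta$. For the lower bound we write a spectral measure of the dual AMO as a product over gaps and test it against polynomials.

Several ingredients come from earlier work. The use of periodic approximants with almost constant trace is from Avila \cite{AvAC}. Controlling the angle between invariant directions in a strip by subharmonicity and transport along orbits is an idea from Avila's proof of the almost reducibility conjecture \cite{AvKAM}; see also \cite{AJS}. Lemma \ref{carl} is an instance of Carleman's method. Section 4 builds on the even and odd eigenvalue analysis of Avron, van Mouche and Simon \cite{AvMS}, from which Gorodetski and Kleptsyn \cite{GK} recently derived related trace formulas. The final summation in the proof of Theorem \ref{hom} follows \cite{DGL,LYZZ,LS}.

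Section 2 collects definitions and known facts. Section 3 contains the estimates on $P$, and section 4 the product formula. The four theorems are proved in section 5. Two lemmas from potential theory are proved in the appendix.

\section{Basic concepts and notation}

\subsection{Cocycles and Lyapunov exponents}
Let $\Delta_y=\{z\in\C/\Z:|\Im z|\le y\}$, $\|v\|_y=\sup_{\Delta_y}\|v\|$ and $[v]=\int_\T v$. For $E\in\C$ and any frequency $\omega\in\R$ put
\[
A(z)=\begin{pmatrix}E-\lambda f(z)&-1\\1&0\end{pmatrix},\qquad A^\omega_k(z)=A(z+(k-1)\omega)\cdots A(z),
\]
and $L_\omega(E,y)=\lim_k\frac1k\int_\T\ln\|A_k^\omega(x+iy)\|\,dx$. We drop $y$ when $y=0$, and the subscript when $\omega=\alpha$. The integrated density of states is $N=1-2\rho$, and $N(I)$ is the $dN$-measure of $I$. The Thouless formula reads $L(E)=\int\ln|E-x|\,dN(x)$.

By \cite{Global}, for real $E$ the function $L(E,\cdot)$ is even, convex and piecewise affine with slopes in $2\pi\Z$, and if it is a positive constant near $0$ then $E\notin\Sigma$.

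Let $\K$ be as in Theorem \ref{main}. For all $h'<h$ and $\eta>0$ there is a neighborhood of $\{\alpha\}\times\K$ in $\R\times\C$ such that for $(\omega,E)$ in it,
\begin{equation}\label{growth}
\|A_k^\omega\|_{h'}\le C_{\eta,h'}\,e^{\eta k}\qquad(k\ge0).
\end{equation}
Indeed, given $E\in\K$ and $|y|\le h'$, unique ergodicity \cite{Fur} provides $k_0$ with $\sup_x\|A^\alpha_{k_0}(x+iy)\|<e^{\eta k_0}$. This condition is open in $(\omega,E,y)$, so \eqref{growth} follows by submultiplicativity and compactness.

\subsection{The invariant projection}
Let $\Sigma_\omega$ be the union over $x\in\T$ of the spectra of $H_{\lambda f,\omega,x}$. Its Hausdorff distance from $\Sigma$ is at most $C|\omega-\alpha|^{1/2}$ \cite[Proposition 7.1]{AvMS}. For $E\notin\Sigma_\omega$ the cocycle is uniformly hyperbolic. Let $u(x),s(x)$ be unit vectors in its unstable and stable directions, and define
\[
P^\omega(x)v=\frac{\det(v,s(x))}{\det(u(x),s(x))}\,u(x).
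\]
Then
\begin{equation}\label{inv}
\|P^\omega\|=|\det(u,s)|^{-1}\ge1,\qquad P^\omega(x+k\omega)=A^\omega_k(x)P^\omega(x)A^\omega_k(x)^{-1}.
\end{equation}
Expressing the resolvent $R=(H_{\lambda f,\omega,x}-E)^{-1}$ by Weyl solutions gives
\begin{equation}\label{res}
P^\omega(x)=\begin{pmatrix}1-R(-1,0)&R(0,0)\\-R(-1,-1)&R(-1,0)\end{pmatrix}.
\end{equation}

\begin{lem}\label{CT}
Let $d=\dist(E,\Sigma)>0$. Then $L(E)\ge c\min\{d,1\}$. If $d$ is small and $|\omega-\alpha|\le d^7$, then $E\notin\Sigma_\omega$ and
\[
\|P^\omega-P^\alpha\|_0+|L_\omega(E)-L(E)|\le Cd^3.
\]
\end{lem}

\begin{proof}
The Combes--Thomas estimate $|R(j,k)|\le2d^{-1}e^{-c\min\{d,1\}|j-k|}$ gives the first claim. For $\omega$ as stated, $\dist(E,\Sigma_\omega)\ge d/2$, so the same estimate holds at frequency $\omega$ with $d/2$ in place of $d$. By the resolvent identity, the entries of \eqref{res} change by at most
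\[
Cd^{-2}\sum_k|k|\,|\omega-\alpha|\,e^{-cd|k|}\le Cd^3.
\]
Finally $L_\omega(E)=[\ln\|Au\|]=[\ln(\|AP^\omega\|/\|P^\omega\|)]$, and $\|P^\omega\|\ge1$.
\end{proof}

\subsection{The fibered rotation number}
Let $E\in\R\setminus\Sigma$ and $2\rho(E)=m\alpha+l$ with $m,l\in\Z$. The frame $(u,s)$ diagonalizes the cocycle, so its degree determines the label: as $x$ runs over $[0,1]$, the real vectors $u(x)$ and $s(x)$ both make $|m|$ half turns in the same direction (see \cite{JM} and \cite[section 2.3]{LS}). The degree is locally constant in $\omega$, and the phase-averaged rotation number $\rho_\omega(E)$ is continuous in $\omega$. Hence
\begin{equation}\label{streda}
2\rho_\omega(E)=m\omega+l\qquad\text{for all $\omega$ near $\alpha$.}
\end{equation}

\subsection{Aubry duality and periodic almost Mathieu operators}
We use the following facts about the AMO. Changing the sign of $\lambda$ only shifts the phase. For $\lambda>0$, Aubry duality gives $\rho_\lambda(E)=\rho_{1/\lambda}(E/\lambda)$. So we may assume $0<\lambda\le1$, and then $\Sigma\subset[-4,4]$.
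\begin{enumerate}
\item[(a)] $L(E,y)=\max\{0,\ln\lambda+2\pi|y|\}$ for $E\in\Sigma$ \cite{Global}.
\item[(b)] $|\Sigma|=4-4\lambda$ \cite{AvMS,Last,JK,AK}.
\item[(c)] For $\omega=p/q$ in lowest terms, Chambers' formula states that $\tr A_q^\omega(x)=\Phi(E)-2\lambda^q\cos2\pi qx$, with $\Phi$ monic of degree $q$. The monodromy matrix of the dual equation
\begin{equation}\label{dual}
\lambda(\psi_{k+1}+\psi_{k-1})+2\cos2\pi(\theta+k\omega)\,\psi_k=E\psi_k
\end{equation}
has trace $\lambda^{-q}(\Phi(E)-2\cos2\pi q\theta)$. One has $\Sigma_\omega=\{|\Phi|\le2+2\lambda^q\}$, and $S_\omega=\{|\Phi|\le2-2\lambda^q\}$ has measure $4-4\lambda$ \cite{AvMS}.
\item[(d)] All $q-1$ gaps of $\Sigma_{p/q}$ are open, except the central one when $q$ is even \cite{vM,CEY}.
\end{enumerate}

\subsection{Conventions}
The convergents of $\alpha$ are $p_j/q_j$, so that $\beta=\limsup_j(\ln q_{j+1})/q_j$. The constants $C,c>0$ may depend on the operator, on $\K$ and on auxiliary parameters that have been fixed. They never depend on the energy, the label or the scale.

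\section{Estimates on the invariant projection in a strip}

Let $\K$ be a compact set of $h$-subcritical energies and fix $0<y<h-\beta/\pi$. Define $\delta>0$ by
\[
y+\beta/\pi+4\delta=h.
\]
For $E\in\C\setminus\Sigma$ close to $\K$ put $d=\dist(E,\Sigma)$ and $\ell=\ln(1/d)$, and define $n$ by
\[
q_n\le10\ell/\delta<q_{n+1}.
\]
Let $\nu\ge n+1$ be the least index with $q_{\nu+1}\ge d^{-7}$. Set $Q=q_\nu$ and $\omega=p_\nu/q_\nu$. Then
\begin{equation}\label{Q}
|\omega-\alpha|\le d^7,\qquad q_{n+1}\le Q\le\max\{q_{n+1},d^{-7}\}.
\end{equation}
We write $A_k=A_k^\omega$ and $P=P^\omega$. Throughout this section $E$ is assumed sufficiently close to $\K$. Thus $d$ is small, $n$ is large, and \eqref{growth} and Lemma \ref{CT} apply. The goal of the section is the following estimate.

\begin{thm}\label{key}
Let $\epsilon>0$. If $E\notin\Sigma$ is close enough to $\K$, then $P$ extends holomorphically to $\Delta_y$ and
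\[
\|P\|_y\le d^{-\epsilon}/L(E).
\]
\end{thm}

We begin with a crude bound in a wider strip.

\begin{lem}\label{crude}
For $z\in\Delta_{h-2\delta}$ the matrix $A_Q(z)$ has an eigenvalue $\kappa(z)$ with $\ln|\kappa(z)|\ge QL(E)/2$. The projection $P$ extends holomorphically to a neighborhood of this strip, and $\ln\|P\|_{h-2\delta}\le CQ$.
\end{lem}

\begin{proof}
The function $\phi=\tr A_Q$ is invariant under $z\mapsto z+\omega$, so it is $1/Q$-periodic. By \eqref{growth}, $\|\phi\|_{h-\delta}\le Ce^{\delta Q}$. Its Fourier series gives
\[
\|\phi-[\phi]\|_{h-2\delta}\le Ce^{\delta Q-2\pi\delta Q}\le e^{-\delta Q}\le d^{10}.
\]
Let $\kappa+\kappa^{-1}=\phi$ with $|\kappa|\ge1$. Then $\ln|\kappa|$ is a uniformly $\frac12$-H\"older function of $\phi\in\C$, so it oscillates by at most $Cd^5$ on $\Delta_{h-2\delta}$. Its mean over $\T$ is $QL_\omega(E)$. By Lemma \ref{CT},
\[
|Q^{-1}\ln|\kappa(z)|-L(E)|\le Cd^3\le L(E)/2.
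\]
The extension is $P=(A_Q-\kappa^{-1}\Id)/(\kappa-\kappa^{-1})$. The bound follows from \eqref{growth}, $|\kappa-\kappa^{-1}|\ge cd$ and $\ell\le CQ$.
\end{proof}

The identities \eqref{inv} persist in the strip, with unit vectors $u(z)$ and $s(z)$ spanning the range and kernel of $P(z)$. Put
\[
g(z)=\ln\|P(z)\|,\qquad M(t)=\max_{\Delta_t}g.
\]
Since $P$ has rank one, its norm equals its Hilbert--Schmidt norm. So $g$ is smooth, subharmonic and nonnegative, and $M$ is convex. The next lemma says that $g$ cannot be large along a whole horizontal line.

\begin{lem}\label{minmod}
Let $r\ge1$ be an integer and $|t|\le b\le h-2\delta$. For either sign,
\[
\min_{x\in\T}\|P(x+it)\|\le3\|A_r\|_b^3\,\|A_r\pm\Id\|_b/L(E).
\]
\end{lem}

\begin{proof}
Let $B=A_r(z)$, and choose the phases of $u=u(z)$ and $s=s(z)$ so that $\langle u,s\rangle\ge0$. Then $\|u-s\|\le\sqrt2\,|\det(u,s)|=\sqrt2/\|P(z)\|$. We have $\|Bs\|\ge\|B\|^{-1}$,
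\[
\big|\|Bu\|^2-\|Bs\|^2\big|\le2\|B^*B-\Id\|\,\|u-s\|,\qquad \|B^*B-\Id\|\le2\|B\|\,\|B\pm\Id\|.
\]
Therefore
\[
\ln\frac{\|Bu\|}{\|Bs\|}\le\frac{3\|B\|^3\|B\pm\Id\|}{\|P(z)\|}.
\]
The average of the left side over the periodic orbit $z+k\omega$, $0\le k<Q$, equals $2rQ^{-1}\ln|\kappa(z)|\ge L(E)$. So the left side is at least $L(E)$ at some point of the orbit.
\end{proof}

To pass from minima to maxima we use the following lemma, proved in the appendix.

\begin{lem}\label{carl}
Let $v\ge0$ be smooth and subharmonic near $\Delta_b$. Let $0<\tau<\frac12$ and $0\le a\le b-\tau$. If every closed horizontal segment of length $\tau$ in $\Delta_b$ contains a point where $v\le T$, then
\[
\|v\|_a\le T+1+C\tau^{-1/2}e^{-\pi(b-a)/\tau}\|v\|_b,
\]
where $C$ is an absolute constant.
\end{lem}

Let $j\in\{n,n+1\}$ and $\tau_j=q_j^{-1}+q_{j+1}^{-1}$. Since $|\omega-p_j/q_j|\le(q_jq_{j+1})^{-1}$, the points $k\omega$, $0\le k<q_j$, meet every closed arc of length $\tau_j$. Also $g(z+k\omega)\le g(z)+2\ln\|A_k(z)\|$ by \eqref{inv}. Suppose that $b\le h-2\delta$ and $\min_xg(x+it)\le T$ for all $|t|\le b$. Then Lemma \ref{carl} gives, for $0\le a\le b-\tau_j$,
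\begin{equation}\label{spread}
M(a)\le T+1+2\max_{0\le k<q_j}\ln\|A_k\|_b+Cq_j^{1/2}e^{-\pi(b-a)/\tau_j}M(b).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{key}]
By Lemma \ref{minmod} with $r=1$, we may take $T=\ln(C/L(E))\le\ell+C$ in \eqref{spread}. We apply \eqref{spread} twice.

First let $j=n+1$, $b=h-2\delta$ and $a=h-3\delta$. Since $\tau_{n+1}\le2/q_{n+1}$, the coefficient of $M(b)$ is at most $e^{-\delta q_{n+1}}\le d^{10}$. By Lemma \ref{crude} and \eqref{Q},
\[
M(h-3\delta)\le Cq_{n+1}+Cd^{10}Q\le Cq_{n+1}.
\]

Next let $j=n$, $b=h-3\delta$ and $a=y$, so that $\pi(b-a)=\beta+\pi\delta$. The last term of \eqref{spread} is at most
\[
Cq_n^{1/2}q_{n+1}e^{-(\beta+\pi\delta)/\tau_n},
\]
and this tends to $0$ as $n\to\infty$. Indeed, if $q_{n+1}\le q_n^2$, use $1/\tau_n\ge q_n/2$. Otherwise use $1/\tau_n\ge q_n-1$ and $q_{n+1}\le e^{(\beta+\delta)q_n}$.

Finally, take $\eta=\epsilon\delta/40$ in \eqref{growth}. Then $2\eta q_n\le\epsilon\ell/2$, and hence
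\[
M(y)\le\ln(1/L(E))+\epsilon\ell/2+C.
\]
This proves the theorem, since $\ell$ is large.
\end{proof}

The label of a gap gives a bound in the opposite direction.

\begin{lem}\label{wind}
If $E\in G_m$, then $M(t)\ge[g]+2\pi|m|t-\ln2$ for $0\le t\le y$.
\end{lem}

\begin{proof}
The function $W(z)=(1,i)P(z)(1,i)^{\mathsf T}$ is holomorphic and $|W|\le2\|P\|$. On $\T$ the vectors $u,s$ can be taken real, and
\[
W=-i\,\frac{(u_1+iu_2)(s_1+is_2)}{\det(u,s)},\qquad |W|=\|P\|\ge1.
\]
By section 2.3, the same expression for $P^\alpha$ has winding number $\pm m$. By Lemma \ref{CT}, so does $W$. Thus the convex function $t\mapsto[\ln|W(\cdot+it)|]$ has value $[g]$ and derivative $\pm2\pi m$ at $t=0$. Evaluating it at $t$ or $-t$ gives the claim.
\end{proof}

\section{A product formula from Aubry duality}

In this section the operator is the AMO with $0<\lambda\le1$. For $k\in\Z$ let
\[
O_k=[a_k,b_k]=\{E:\rho(E)=\|(k+\tfrac12)\alpha\|_\T\}.
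\]
Then $O_{-1-k}=O_k$, and $O_k=[E_m^-,E_m^+]$ for one of $m=\pm(2k+1)$. The intervals $O_k$, $k\ge0$, are disjoint.

Let $J$ be the Jacobi matrix on $\ell^2(\Z_{\ge0})$ with off-diagonal entries $\lambda$ and diagonal entries $2\cos(\pi(2k+1)\alpha)-\lambda\delta_{k0}$. Then $\|J\|\le4$. Let $\mu$ be its spectral measure for the vector $\delta_0$.

\begin{thm}\label{prod}
For $|E|>4$,
\[
1-2\lambda\int\frac{d\mu(x)}{E-x}=\prod_{k\ge0}\frac{E-b_k}{E-a_k}.
\]
\end{thm}

\begin{proof}
Let $\omega=p/q\to\alpha$, with $q\ge4$ a power of $2$ and $p$ odd. Put $v_k=2\cos(\pi(2k+1)\omega)$ for $0\le k<q/2$. For $t,t'\in[-1,1]$ let $J_{t,t'}$ be the Jacobi matrix of size $q/2$ with off-diagonal entries $\lambda$ and diagonal entries $v_k$, with $t\lambda$ added to the first and $t'\lambda$ added to the last. Its eigenvalues are simple and strictly increasing in $t$ and $t'$.

If $t,t'\in\{\pm1\}$, an eigenvector extends by $\psi_{-1-k}=t\psi_k$ and $\psi_{q-1-k}=t'\psi_k$ to a solution of \eqref{dual} with $\theta=\omega/2$ and $\psi_{k+q}=tt'\psi_k$. By (c), the eigenvalue satisfies
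\begin{equation}\label{level}
\Phi(E)=-2+2tt'\lambda^q.
\end{equation}

\emph{Location of the eigenvalues.} Both $\Phi\pm2\lambda^q$ are discriminants of periodic operators. So $\Phi$ has $q/2$ local minima, with values at most $-2-2\lambda^q$, separated by local maxima with values at least $2$. Hence $\{\Phi\le-2+2\lambda^q\}$ has $q/2$ components, which vary continuously and stay disjoint for $\lambda\in[0,1]$. At $\lambda=0$ we have $\Phi(2\cos\vartheta)=2\cos q\vartheta$, and the components are the distinct points $v_k$. Let $K_k$ be the component issuing from $v_k$. By \eqref{level} and continuity in $\lambda$, each $J_{\pm1,\pm1}$ has exactly one eigenvalue in $K_k$. By monotonicity the same holds for every $J_{t,t'}$. Call this eigenvalue $e_k(t,t')$.

The interval $K_k$ contains exactly one gap $\Gamma_k$ of $\Sigma_\omega$. The number of bands below $\Gamma_k$ does not depend on $\lambda$, so
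\begin{equation}\label{ratlabel}
\rho_\omega=\|(k+\tfrac12)\omega\|_\T\quad\text{on }\Gamma_k.
\end{equation}
This value is not $\frac14$, because $4\mid q$. So $\Gamma_k$ is open for $\lambda>0$, by (d). By \eqref{level}, $e_k(1,-1)$ and $e_k(-1,1)$ are endpoints of $\Gamma_k$. They are different, since two independent antiperiodic solutions occur only at a closed gap. In particular their order does not depend on $\lambda\in(0,1]$.

To find this order, fix $\omega$ and let $\lambda\to0$. As the $v_j$ are distinct, the normalized eigenvector for $e_k(t,t')$ satisfies $|\psi_j|\asymp\lambda^{|j-k|}$, uniformly in $t,t'$. Thus
\[
\partial_te_k=\lambda\psi_0^2\asymp\lambda^{2k+1},\qquad\partial_{t'}e_k=\lambda\psi_{q/2-1}^2\asymp\lambda^{q-2k-1}.
\]
So $e_k(-1,1)<e_k(1,-1)$ exactly when $2k+1<q/2$. We conclude, for all $\lambda\in(0,1]$, that the interval $[e_k(-1,1),e_k(1,1)]\subset K_k$ contains $\Gamma_k$ if $2k+1<q/2$, and is disjoint from $\Gamma_k$ otherwise.

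\emph{Passage to the limit.} Let $\xi_\omega$ be the indicator function of the union of these intervals. The rank one perturbation formula gives
\begin{equation}\label{krein}
1-2\lambda\langle\delta_0,(E-J_{-1,1})^{-1}\delta_0\rangle=\frac{\det(E-J_{1,1})}{\det(E-J_{-1,1})}=\exp\Big(-\int\frac{\xi_\omega(x)\,dx}{E-x}\Big).
\end{equation}
Each $K_k$ meets $S_\omega$ in a finite set, and $|S_\omega|=|\Sigma|$ by (b) and (c). Therefore
\[
\int_\Sigma\xi_\omega\le|\Sigma\setminus S_\omega|=|S_\omega\setminus\Sigma|\le|\Sigma_\omega\setminus\Sigma|\to0.
\]

Now fix $x\in\R\setminus\Sigma$, with $2\rho(x)=m\alpha+l$. For $\omega$ near $\alpha$, \eqref{streda} and \eqref{ratlabel} show that $\xi_\omega(x)=1$ exactly when
\[
m\omega+l\equiv\pm(2k+1)\omega\pmod 2\quad\text{for some $k$ with }0<2k+1<q/2.
\]
Once $q>2|m|$, this means that $m$ is odd and $l$ is even. That is the condition for $x\in\bigcup_kO_k$. So $\xi_\omega$ converges in $L^1$ to the indicator function of $\bigcup_{k\ge0}O_k$. Since $J_{-1,1}\to J$ strongly, the theorem follows from \eqref{krein}.
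\end{proof}

\begin{lem}\label{test}
Suppose that $|G_m|\le Ce^{-\gamma|m|}$ for all $m$, with $\gamma>0$. Then there is an integer $B$ with the following property. For every large $n$ there is $k_*\in[n,Bn)$ such that
\[
\prod_{k=-n}^{n-1}D_k\ge c\lambda^{2n}e^{2\gamma n},\qquad\text{where } D_k=\max_{E\in O_k}|E-a_{k_*}|.
\]
\end{lem}

\begin{proof}
Let $T(E)=\prod_{k=0}^{n-1}(E-a_k)$ and $\widetilde T(E)=\prod_{k=0}^{n-1}(E-b_k)$. Since $\langle\delta_n,T(J)\delta_0\rangle=\lambda^n$, Theorem \ref{prod} gives
\[
2\lambda^{2n+1}\le2\lambda\int T^2\,d\mu=-\frac1{2\pi i}\oint_{|E|=6}T(E)\widetilde T(E)\prod_{k\ge n}\frac{E-b_k}{E-a_k}\,dE.
\]
Removing the factors with $k\ge Bn$ changes the right side by at most $C\,100^ne^{-2\gamma Bn}$. For a suitable $B$ and all large $n$, this is at most $\lambda^{2n+1}$. Because the $O_k$ are disjoint,
\[
\prod_{n\le k<Bn}\frac{E-b_k}{E-a_k}=1-\sum_{n\le k<Bn}\frac{w_k}{E-a_k}
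\]
with $w_k\ge0$ and $\sum w_k=\sum_{n\le k<Bn}(b_k-a_k)\le Ce^{-2\gamma n}$. Hence
\[
\lambda^{2n+1}\le Ce^{-2\gamma n}\max_{n\le k<Bn}|T(a_k)\widetilde T(a_k)|.
\]
Take for $k_*$ an index attaining the maximum, and use $D_{-1-k}=D_k$.
\end{proof}

We will bound the distances $D_k$ with the following lemma, also proved in the appendix.

\begin{lem}\label{equil}
For every interval $I\subset[-5,5]$ we have $|I|\,|I\cap\Sigma|\le CN(I)^2$.
\end{lem}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose $y<h-\beta/\pi$ and $\epsilon>0$ with $2\pi y>(1+\epsilon)\gamma$. Let $G_m$ be nonempty with an endpoint in $\K$. Let $E$ be its midpoint, so that $d=|G_m|/2$. The gaps have finite total length, so $E$ is close to $\K$ when $|m|$ is large. Lemma \ref{wind}, Theorem \ref{key} and Lemma \ref{CT} give
\[
\tfrac12e^{2\pi y|m|}\le\|P\|_y\le d^{-\epsilon}/L(E)\le Cd^{-1-\epsilon}.
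\]
Hence $|G_m|\le Ce^{-2\pi y|m|/(1+\epsilon)}\le e^{-\gamma|m|}$ for large $|m|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{small}]
Put $a=|\lambda|F$ and $h_0=h-\sqrt{2a}/(2\pi)$. We may assume $2\pi h_0>2\beta$, since otherwise the claim is trivial. By Theorem \ref{main}, it suffices to show that every $E\in\Sigma$ is $h_0$-subcritical.

Choose a real $\vartheta$ with $|E-2\cos\vartheta|\le a$. At any phase in $|\Im z|<h$, a solution of the eigenvalue equation satisfies $|\psi_{k+1}+\psi_{k-1}-2\cos\vartheta\,\psi_k|\le2a|\psi_k|$. Variation of constants and $|\sin k\vartheta|\le k|\sin\vartheta|$ yield
\[
|\psi_k|\le C(k+1)+2a\sum_{j=0}^{k-1}(k-j)|\psi_j|.
\]
So $|\psi_k|$ is majorized by a solution of $\phi_{k+1}+\phi_{k-1}=(2+2a)\phi_k$. Thus
\[
0\le L(E,y)\le\operatorname{arccosh}(1+a)\le\sqrt{2a}\qquad(|y|<h).
\]
By convexity, a slope of at least $2\pi$ at a point of $[0,h_0)$ would violate this bound. By section 2.1, $L(E,\cdot)$ is therefore constant on $(-h_0,h_0)$, and the constant is $0$.
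\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{amo}]
Assume $0<\lambda\le1$. The inequality ``$\le$'' follows from (a) and Theorem \ref{main}. For the converse, suppose that $|G_m|\le Ce^{-\gamma|m|}$ with $\gamma>0$. We must show that
\begin{equation}\label{goal}
\gamma\le-\ln\lambda-2\beta.
\end{equation}
We do so by bounding the product in Lemma \ref{test} from above.

The numbers $N(a_k)=1-2\|(k+\frac12)\alpha\|_\T$ are equidistributed in $[0,1]$, so the $a_k$ are equidistributed with respect to $dN$. Also $b_k-a_k\to0$. Hence for fixed $\epsilon\in(0,1)$, as $n\to\infty$,
\[
\frac1{2n}\sum_{k=-n}^{n-1}\ln(D_k+\epsilon)\le\max_{E\in\Sigma}\int\ln(|E-x|+\epsilon)\,dN(x)+o(1).
\]
As $\epsilon\downarrow0$ the maximum tends to $0$, by Dini's theorem and because $L=0$ on $\Sigma$. Each term of the sum is at least $\ln\epsilon$. Consequently, for any sets $Z=Z_n$ of bounded cardinality,
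\begin{equation}\label{bulk}
\prod_{-n\le k<n,\ k\notin Z}D_k\le e^{o(n)}.
\end{equation}
Taking $Z=\emptyset$ proves \eqref{goal} when $\beta=0$.

Now let $0<b<\beta$. Take integers $p$ and $q\to\infty$ such that $\zeta=q\alpha-p$ satisfies $|\zeta|\le\sigma:=e^{-bq}$. Fix integers $j>j_0>2b/\gamma$, and apply Lemma \ref{test} with $n=jq$. Constants may depend on $j$. Let
\begin{align*}
Z&=\{k\in[-n,n):k\equiv k_*\text{ or }k\equiv-1-k_*\pmod q\},\\
I&=\{E\in[-5,5]:|\rho(E)-\rho(a_{k_*})|\le2Bj\sigma\}.
\end{align*}
Then $I$ is an interval with $N(I)\le C\sigma$, and it contains $O_{k_*}$ and every $O_k$ with $k\in Z$. Thus
\begin{equation}\label{far}
D_k\le|I|\le10\qquad(k\in Z).
\end{equation}

Suppose $k\equiv k_*\pmod q$ and $j_0q\le k<n$. We claim that every gap $G_m$ in the convex hull of $O_k\cup O_{k_*}$ has $|m|\ge j_0q$. On such a gap $\rho=\|(k+\frac12)\alpha+t\zeta\|_\T$ for some real $t\in[0,Bj]$. So $l\alpha+2t\zeta\in\Z$ for one of $l=2k+1\pm m$, which gives
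\[
(l/q+2t)\zeta\in q^{-1}\Z.
\]
If $|m|<j_0q$, then $0<l\le3jq$. The left side is then nonzero and $O(\sigma)$, which is impossible for large $q$. This proves the claim.

The gaps with $|m|\ge j_0q$ have total length at most $\sigma^2$. By Lemma \ref{equil},
\begin{equation}\label{near}
D_{-1-k}=D_k\le|I\cap\Sigma|+\sigma^2\le C\sigma^2/|I|.
\end{equation}
This bound covers $2(j-j_0)$ elements of $Z$. There are two cases.
\begin{itemize}
\item If $q\nmid2k_*+1$, then $Z$ has $4j$ elements. We can pair each factor \eqref{near} with a different factor \eqref{far}.
\item If $q\mid2k_*+1$, then $\rho(a_{k_*})$ is within $Bj\sigma$ of $0$ or $\frac12$. So $I$ contains $[4,5]$ or $[-5,-4]$, and $|I|\ge1$.
\end{itemize}
In both cases $\prod_{k\in Z}D_k\le C\sigma^{4(j-j_0)}$. Combine this with \eqref{bulk} and Lemma \ref{test}, and let $q\to\infty$. We obtain
\[
2j(\ln\lambda+\gamma)\le-4b(j-j_0).
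\]
Letting $j\to\infty$ and then $b\uparrow\beta$ proves \eqref{goal}. When $\beta=\infty$, it shows that no such $\gamma$ exists.
\end{proof}

Theorem \ref{hom} requires two more lemmas. In both we assume that $\Sigma$ is $h$-subcritical with $\pi h>\beta$. We use the notation of section 3 with $\K=\Sigma$ and a fixed $y$.

\begin{lem}\label{holder}
For each $\epsilon\in(0,1)$ and small $d=\dist(E,\Sigma)$, we have $L(E)^2\le Cd^{1-\epsilon}$.
\end{lem}

\begin{proof}
By the Thouless formula and \eqref{res}, $|\nabla L(E)|=|[R(0,0)]|\le\|P^\alpha\|_0$. Theorem \ref{key} and Lemma \ref{CT} give $|\nabla(L^2)|\le4d^{-\epsilon}$. Integrate along the segment joining $E$ to a nearest point of $\Sigma$. At that point $L$ tends to $0$, by upper semicontinuity.
\end{proof}

The second lemma compares the Lyapunov exponent in a gap with the distance, in rotation number, to the gaps of smaller label.

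\begin{lem}\label{height}
There is $c>0$ such that the midpoint $E$ of every nonempty $G_m$ with $|m|$ large satisfies
\[
L(E)\le e^{-c|m|}\min_{0<k\le2|m|}\|k\alpha\|_\T.
\]
\end{lem}

\begin{proof}
The minimum equals $|q\alpha-p|$ for a convergent $p/q$ with $q\le2|m|$. If the lemma fails, then along a sequence $|m|\to\infty$,
\[
L(E)\ge e^{-o(|m|)}|q\alpha-p|,\qquad|q\alpha-p|\ge e^{-(\beta+o(1))q}.
\]
By Lemma \ref{holder} and Theorem \ref{main}, $L(E)\le d^{1/3}\le e^{-c|m|}$. It follows that $q\asymp|m|\asymp\ell$. Put $\sigma=L(E)+|q\alpha-p|$. Since $qd^7\le L(E)$, we have
\begin{equation}\label{sig}
e^{-\beta q-o(q)}\le\sigma\le e^{o(q)}L(E)\le e^{-cq},\qquad|q\omega-p|\le\sigma.
\end{equation}
Fix $h'$ with $\max\{y,\beta/\pi\}<h'<h$. By \eqref{growth} and Theorem \ref{key},
\begin{equation}\label{apriori}
\|A_k\|_{h'}\le e^{o(q)}\quad(0\le k\le q+q_n),\qquad M(y)\le Cq.
\end{equation}

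\emph{Step 1: $M(0)\le[g]+o(q)$.} Fix a small $\epsilon>0$. For real $x$, \eqref{inv} gives
\[
g(x)\le\frac1r\sum_{k=0}^{r-1}g(x+k\omega)+Cr.
\]
Bound each term by the mean of $g$ over the disc of radius $\epsilon$ around $x+k\omega$. Then $g(x)\le\iint gw+Cr$, where $w(x',t)$ is a probability density on $\Delta_\epsilon$. Since $k\alpha$ is equidistributed and $\omega\to\alpha$, we can fix $r=r(\epsilon)$ so that eventually $w(x',t)\le[w(\cdot,t)]+1$ everywhere. By convexity, $[g(\cdot+it)]\le[g]+C\epsilon q$ for $|t|\le\epsilon$. As $0\le g\le Cq$, we get $g(x)\le[g]+C\epsilon q+Cr$, with $C$ independent of $\epsilon$. This proves Step 1.

\emph{Step 2: for some $x_0\in\T$ and $\varsigma=\pm1$, the matrix $X=A_q-\varsigma\Id$ satisfies}
\begin{equation}\label{point}
\|X(x_0)\|\le e^{o(q)}\sigma\|P\|_0.
\end{equation}
Since $[\ln\|A_qu\|]=qL_\omega(E)$, there is $x_0$ with
\[
\|A_q(x_0)u(x_0)\|=e^{qL_\omega(E)}=1+O(q\sigma).
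\]
Put $x_1=x_0+q\omega$ and $P_i=P(x_i)$. Convexity gives $M(1/q)\le M(0)+C$. So by Cauchy's estimate,
\[
\|P_1-P_0\|\le\zeta:=Cq\sigma\|P\|_0.
\]
If $\zeta\ge1/10$, then \eqref{point} follows from \eqref{apriori}.

Otherwise put $\zeta'=\zeta/\|P_0\|$, and note that $q\sigma\le C\zeta'$. The matrices $P_i/\|P_i\|$ differ by at most $2\zeta'$. So we can choose the real unit vectors $u_i=u(x_i)$ and $s_i=s(x_i)$ such that
\[
\det(u_i,s_i)=\|P_i\|^{-1},\qquad\|u_1-u_0\|+\|s_1-s_0\|\le C\zeta'.
\]
Write $A_q(x_0)u_0=au_1$ and $A_q(x_0)s_0=bs_1$. Then $a=\varsigma+O(\zeta')$ for a sign $\varsigma$, and $ab=\|P_1\|/\|P_0\|=1+O(\zeta')$. Hence $X(x_0)u_0$ and $X(x_0)s_0$ are $O(\zeta')$. A unit vector has coordinates of size at most $\|P_0\|$ in the basis $u_0,s_0$. So $\|X(x_0)\|\le C\zeta$, which gives \eqref{point}.

\emph{Step 3: $\|X\|_y\le e^{\beta yq/h'+o(q)}L(E)\|P\|_0$.} The cocycle identity gives
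\[
X(x_0+k\omega)=\big(A_k(x_1)X(x_0)+\varsigma(A_k(x_1)-A_k(x_0))\big)A_k(x_0)^{-1}.
\]
By \eqref{sig}, \eqref{apriori} and Cauchy's estimate, the bound \eqref{point} therefore holds at the points $x_0+k\omega$, $0\le k<q$, and then at the points $x_0+kp/q$. The latter form the set $x_0+q^{-1}\Z$. Moreover, since $\pi h'>\beta$,
\[
\sum_{|k|\ge q/2}\|\widehat X_k\|\le e^{-\pi h'q+o(q)}\le\sigma.
\]
The modes $|k|<q/2$ are distinct modulo $q$. So the discrete Fourier transform on $x_0+q^{-1}\Z$ bounds each of them by $e^{o(q)}\sigma\|P\|_0$. Thus $\|X\|_0\le e^{o(q)}\sigma\|P\|_0$. By the three lines theorem and $\|P\|_0\ge1$,
\[
\|X\|_y\le e^{o(q)}\sigma^{1-y/h'}\|P\|_0.
\]
Step 3 now follows from \eqref{sig}.

\emph{Step 4: conclusion.} Fix $t$ with $\beta y/(\pi h')<t<y$. Apply Lemma \ref{minmod} with $r=q$ and $b=y$, and then \eqref{spread} with $j=n$ and $a=t$. By Step 3 and \eqref{apriori},
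\[
M(t)\le M(0)+\beta yq/h'+o(q).
\]
But Lemma \ref{wind}, Step 1 and $2|m|\ge q$ give $M(t)\ge M(0)+\pi tq-o(q)$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{hom}]
For real $E$ and $r>0$, the Thouless formula gives
\begin{equation}\label{thou}
L(E+ir)\ge L(E+ir)-L(E)\ge\tfrac{\ln2}{2}\,N([E-r,E+r]).
\end{equation}
Together with Lemma \ref{holder}, this proves the H\"older continuity.

Let $G_m$ be nonempty with $|m|$ large, midpoint $E$ and length $2d$. Let $G'$ be another component of $\R\setminus\Sigma$, with label $|m'|\le|m|$, and put $r=d+\dist(G_m,G')$. Then
\[
N([E-r,E+r])\ge\|(m-m')\alpha\|_\T.
\]
Harnack's inequality, first in the upper half plane and then in the disc $|E'-E|<d$, gives
\[
L(E+ir)\le\frac{2r}{d}L(E+id/2)\le\frac{6r}{d}L(E).
\]
By \eqref{thou} and Lemma \ref{height}, $d\le Ce^{-c|m|}r$. For large $|m|$ this means
\begin{equation}\label{sep}
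|G_m|\le Ce^{-c|m|}\dist(G_m,G').
\end{equation}

Now let $E\in\Sigma$ and $I=(E-\sigma,E+\sigma)$. We may assume $I\not\subset\Sigma$. Among the components of $\R\setminus\Sigma$ that meet $I$, let $G'$ have a label of least absolute value. Since $E\notin G'$, we have $|G'\cap I|\le\sigma$.

Fix a large $m_1$. As $\Sigma$ has no isolated points, the finitely many components with labels $|m|\le m_1$ are at positive distance from one another. So for $\sigma<\sigma_\star(m_1)$, all the other components meeting $I$ have $|m|>m_1$. By \eqref{sep}, their total length is at most $2C\sigma\sum_{|m|>m_1}e^{-c|m|}$. This is at most $\epsilon\sigma$ if $m_1$ is large. Hence $|I\cap\Sigma|\ge(1-\epsilon)\sigma$.

The statement about the AMO follows from section 2.4.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{carl}]
Choose a smooth convex function $\chi$ that vanishes on $(-\infty,0]$ and satisfies $r-1\le\chi(r)\le r$ for $r\ge0$. Then $w=\chi(v-T)$ is smooth and subharmonic, and $0\le w\le\|v\|_b$. It has a zero on every closed horizontal segment of length $\tau$. So on each horizontal line, Wirtinger's inequality gives $[w_x^2]\ge(\pi/\tau)^2[w^2]$.

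Let $\phi(t)=[w(\cdot+it)^2]^{1/2}$. Since $ww_{tt}\ge-ww_{xx}$, wherever $\phi>0$ we have
\[
\phi\phi''+(\phi')^2=[w_t^2]+[ww_{tt}]\ge[w_t^2]+[w_x^2]\ge(\phi')^2+(\pi/\tau)^2\phi^2.
\]
The last step also uses the Cauchy--Schwarz inequality. Thus $\phi''\ge(\pi/\tau)^2\phi$ where $\phi>0$, and the maximum principle gives
\[
\phi(t)\le\|v\|_b\frac{\cosh(\pi t/\tau)}{\cosh(\pi b/\tau)}\le2e^{-\pi(b-|t|)/\tau}\|v\|_b.
\]
For $z\in\Delta_a$, the mean value inequality for $w^2$ on the disc of radius $\tau$ gives
\[
w(z)^2\le\frac2{\pi\tau}\max_{|t|\le a+\tau}\phi(t)^2.
\]
Since $v\le T+1+w$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{equil}]
We may take $I=(x_0-r,x_0+r)$. The map $v\mapsto x(v)=x_0+r\tanh v$ sends the strip $|\Im v|<\pi/2$ conformally onto $\Omega=\C\setminus(\R\setminus I)$, and sends $\R$ onto $I$. For real $v,v'$, the Green function of $\Omega$ is
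\[
\mathcal G(x(v),x(v'))=\ln\coth(|v-v'|/2),
\]
which is square integrable in $v$. By the Thouless formula,
\[
U(E)=L(E)+\int_I\mathcal G(E,x')\,dN(x')
\]
is a positive harmonic function on $\Omega$. Harnack's inequality and Lemma \ref{CT} give $U(x_0)\ge\frac13L(x_0+ir/2)\ge cr$. Harnack's inequality in the half plane with coordinate $e^v$ then gives $U(x(v))\ge cre^{-|v|}$ for real $v$. Since $L=0$ on $\Sigma$,
\[
\int_I\mathcal G(x(v),x')\,dN(x')\ge\frac{cr}{\cosh v}\qquad\text{whenever }x(v)\in\Sigma.
\]
Take $L^2(dv)$ norms over $\{v\in\R:x(v)\in\Sigma\}$. By Minkowski's inequality, the norm of the left side is at most $CN(I)$. Since $dx=r\,dv/\cosh^2v$, the norm of the right side is $c(r|I\cap\Sigma|)^{1/2}$.
\end{proof}

\end{document}
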